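\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:good}}
\newtheorem*{introB}{Theorem \ref{thm:bad}}
\newtheorem*{introC}{Theorem \ref{thm:local}}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Bc}{\mathcal{B}}
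\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\mathrm{ad}}

\title[Weak approximation for moduli of principal bundles]{Weak approximation for moduli\\ of principal bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve of genus at least two over a number field, and let $G$ be a split simple, simply connected group. We prove that the moduli space of $G$-bundles on $C$ satisfies weak approximation away from the places of bad reduction of $C$. This establishes Colliot-Th\'el\`ene's conjecture on weak weak approximation for these unirational varieties, and shows that they have the Hilbert property. For spin groups and for $G_2$ we prove that the moduli stack satisfies weak approximation at all places.
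\end{abstract}
\maketitle

\section{Introduction}

A smooth variety $X$ over a number field $K$ satisfies \textit{weak approximation} at a finite set of places $S$ if $X(K)$ is dense in $\prod_{v\in S}X(K_v)$. It satisfies \textit{weak weak approximation} if this holds for every $S$ disjoint from some fixed finite set. Colliot-Th\'el\`ene conjectured that all smooth unirational varieties have the second property \cite[\S 3.5]{Se}. More precisely, he conjectured that the rational points of a smooth projective rationally connected variety are dense in its Brauer--Manin set \cite{CT}. Both conjectures are open, and the weaker one would already solve the inverse Galois problem.

Here we consider them for the moduli space $M_G$ of semistable $G$-bundles on a curve $C$ over $K$, where $G$ is simple and simply connected. This variety is geometrically unirational \cite{KNR}. For vector bundles of coprime rank and degree, the space with fixed determinant is geometrically rational \cite{KS}, and the arithmetic of its twisted forms is discussed in \cite{Li}. For a general $G$ no such description is available, and we know of no earlier approximation theorem for spin groups or exceptional groups.

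We denote by $\Bun_G$ the stack of $G$-bundles on $C$ and by $M_G^\circ\subset M_G$ the regularly stable locus, which is smooth. We call a place of $K$ \textit{good} if it is archimedean, or if $C$ has good reduction there and $G$ splits over an unramified extension of the completion.

\begin{introA}
Let $G$ be a simple, simply connected group over $K$ and let $S$ be a finite set of good places. Then $\Bun_G$ satisfies weak approximation at $S$. If $C$ has genus at least two, so does $M_G^\circ$.
\end{introA}

In particular $M_G^\circ$ satisfies weak weak approximation, for every $G$ and $C$. When $G$ is split, the exceptional set depends on $C$ alone, and no residue characteristic is excluded. If moreover $C$ has good reduction everywhere, the stronger conjecture follows for the smooth projective models of $M_G$.

Places of bad reduction behave differently. Let $r_v$ be the dimension of a maximal split torus in the special fiber at $v$ of the N\'eron model of the Jacobian of $C$. When $r_v>0$, there are $G_2$-bundles on $C_{K_v}$ which are not generically trivial. These can be approximated as well.

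\begin{introB}
Let $G$ be split, simple and simply connected, and let $S$ be a finite set of places. Then $\Bun_G$ satisfies weak approximation at $S$ in each of the following cases:
\begin{enumerate}
\item $G$ is of type $A$, $B$, $C$, $D$ or $G_2$;
\item $G$ is of type $F_4$, $E_6$ or $E_7$, and $r_v=0$ for all finite $v\in S$;
\item $G$ is of type $E_8$, we have $r_v=0$ for all finite $v\in S$, and $C$ has good reduction at the places of $S$ dividing $30$.
\end{enumerate}
\end{introB}

Thus $M^\circ_{G_2}$ satisfies weak approximation at all places, for every curve of genus at least two over every number field. For the other groups we do not settle the stronger conjecture in general; Remark \ref{rmk:open} says what is missing. Types $A$ and $C$ of this theorem are elementary and are listed only for completeness.

Both proofs start from Hecke modifications, which reduce the problem to finding one global bundle with prescribed \textit{generic} fibers at the places of $S$. At good finite places this imposes no condition, by the following result.

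\begin{introC}
Let $k$ be a $p$-adic field, $C$ a curve over $k$ with good reduction, and $G$ a simple, simply connected $k$-group which splits over an unramified extension. Then every $G$-bundle on $C$ is generically trivial.
\end{introC}

For quasi-split $G$, and $p>5$ in type $E_8$, this follows from the work of Colliot-Th\'el\`ene, Parimala and Suresh on the Rost invariant \cite[\S 5]{CTPS} together with \cite{Ka}. We need all inner forms, because a point of $M_G^\circ$ is in general represented only by a bundle under an inner form of $G$. Our proof extends the bundle to a torsor under an Iwahori group scheme on the smooth model of $C$. The small primes in type $E_8$ are handled by combining a theorem of Gille with the description of torsors on a tamely ramified covering by their local types, as in \cite{DH}.

At real places and at places of bad reduction we construct the global bundle directly. We first approximate by a torsor over $K(C)$, and then arrange that its residues at the closed points of $C$ vanish at every place.

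\subsection*{Structure of the paper}
Section \ref{sec:hecke} contains the reduction to generic fibers and two lemmas on torsors over henselian fields. Theorem \ref{thm:local} is proved in Section \ref{sec:local}. In Section \ref{sec:good} we treat the real places and deduce Theorem \ref{thm:good}. Section \ref{sec:bad} is devoted to bad reduction.

\subsection*{Notation}
The curve $C$ is smooth, projective and geometrically connected. \textit{Simple} means absolutely almost simple, and $G$ is always simple and simply connected. We write $F=K(C)$ and $F_v=K_v(C)$.

The set $\Bun_G(K_v)$ of isomorphism classes of bundles carries the finest topology for which $Y(K_v)\to\Bun_G(K_v)$ is continuous for every morphism $Y\to \Bun_G$ from a $K_v$-scheme of finite type. Weak approximation for $\Bun_G$ refers to this topology. Bundles are glued along divisors by \cite{BL}. In particular, a torsor on a dense open subset of $C$ extends to $C$ if it is trivial over the completions at the missing points.

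We use the following facts freely.
\begin{itemize}
\item[(S)] Over a $C_1$ field, connected reductive groups are quasi-split and have trivial $\Ho^1$ (Steinberg; see \cite[8.6]{BS}).
\item[(H)] A connected reductive group over a global field is quasi-split if it is so at every place. This is the Hasse principle for adjoint groups; see \cite[Theorem 6.22]{PR} and \cite{Hr}.
\end{itemize}

\section{Hecke modifications and buildings}\label{sec:hecke}

In this section we show that approximating a family of local bundles is a question about their generic fibers. We then collect what we need from Bruhat--Tits theory \cite{BT}.

\subsection{Reduction to generic fibers}
Let $H$ be a simple, simply connected group over a field $\kappa$ of characteristic zero. If $H$ is anisotropic, then $H(\kappa(\!(s)\!))=H(\kappa[\![s]\!])$. Otherwise, let $U^\pm$ be the unipotent radicals of two opposite proper parabolic subgroups. Then
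\begin{equation}\label{eq:gille}
H(\kappa(\!(s)\!))=\big\langle U^+(\kappa(\!(s)\!)),U^-(\kappa(\!(s)\!))\big\rangle\cdot H(\kappa[\![s]\!])
\end{equation}
by \cite[Lemme 4.5]{Gi09}. Following Fedorov and Panin \cite{FP}, we use this to parametrize modifications by affine spaces.

\begin{prop}\label{prop:hecke}
Let $\Ec\in\Bun_G(K)$ and let $S$ be a finite set of places. For $v\in S$, let $\Ec_v\in\Bun_G(K_v)$ be isomorphic to $\Ec$ over $F_v$. Then $(\Ec_v)_{v\in S}$ lies in the closure of $\Bun_G(K)$.
\end{prop}

\begin{proof}
Fix open neighborhoods $W_v$ of the $\Ec_v$, and let $\Gc=\mathrm{Aut}(\Ec)$, a group scheme over $C$. Each $\Ec_v$ is a modification of $\Ec$ at finitely many closed points $x_i$ of $C_{K_v}$, where $i\in I_v$. The modification at $x_i$ is given by an element $\gamma_i$ of the loop group of $\Gc$ at $x_i$, modulo positive loops. Let $\kappa_i$ be the residue field of $x_i$. We may assume that $\Gc_{x_i}$ is isotropic, as otherwise the modification is trivial.

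We first put each $\gamma_i$ in a family defined over $K$. Let $Y\to C$ be the smooth scheme of pairs of opposite proper parabolic subgroups of $\Gc$, and let $\bar x_i$ be the image of $x_i$ in $C$. The fiber $Y_{\bar x_i}$ has a $\kappa_i$-point. Algebraic numbers are dense in $\kappa_i$, so, using \'etale coordinates, we may take this point to be algebraic over the residue field of $\bar x_i$. By smoothness there is a connected affine \'etale $C$-scheme $C_i$ with a $C$-morphism to $Y$ and a point $p_i\in C_i(\kappa_i)$ above $x_i$. After shrinking $C_i$, there is an \'etale function $z\colon C_i\to\Af^1$, and the Lie algebras $\mathfrak u^\pm$ of the two unipotent radicals are free.

For a $K$-algebra $A$ and $p\in C_i(A)$, the function $s=z-z(p)$ is a formal coordinate along the image of $p$ in $C_A$. Put
\[
\gamma(p,\xi)=\exp(\xi_1)\exp(\xi_2)\cdots\exp(\xi_n)\in\Gc(A(\!(s)\!)),
\]
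where the $\xi_j$ are Laurent polynomials in $s$ of bounded degrees with values alternately in $\mathfrak u^+$ and $\mathfrak u^-$, and $\xi\in A^N$ lists their coefficients. The positive loops form an open subgroup. Hence, by \eqref{eq:gille}, we may assume that $\gamma_i=\gamma(p_i,\xi^{(i)})$ with $\xi^{(i)}\in\kappa_i^N$. The modified bundle varies algebraically with these parameters. It therefore stays in $W_v$ if the $p_i$ are moved slightly in $C_i(\kappa_i)$.

We claim that $p_i$ can be moved so that it lies over a closed point $y_i\in C_i$ which maps isomorphically onto its image in $C$, and so that these images are distinct. First move $p_i$ over some closed point of $C_i$. Choose a uniformizer $\psi$ at that point which generates $K(C_i)$ over $K(C)$. For $a\in K$ which is $v$-adically small, there is a point near $p_i$ at which $\psi=a$. The rational map $C_i\dashrightarrow C\times\Af^1$ given by $\psi$ is birational onto its image. So for all but finitely many $a$, the fiber $\psi^{-1}(a)$ embeds in $C$ and avoids any given finite set. This proves the claim.

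Let $L_i=K(y_i)$. Since $\Spec(\kappa_i)\to C_{K_v}$ is still a closed immersion, $\kappa_i$ is a completion of $L_i$. Modification at the points $y_i$ defines a morphism
\[
\textstyle\prod_i\Res_{L_i/K}\Af^N\longrightarrow\Bun_G .
\]
For $v\in S$, consider the $K_v$-point of the source which equals $\xi^{(i)}$ at the completion $\kappa_i$ for $i\in I_v$, and is zero at all other completions. Its image lies in $W_v$. We conclude by weak approximation in affine space.
\end{proof}

\subsection{Torsors over henselian fields}\label{sec:building}
Let $\Omega'/\Omega$ be a finite Galois extension of henselian discretely valued fields with group $\Gamma$. Let $E$ be a $G$-torsor over $\Omega$, and suppose that $G$ is split and $E$ is trivial over $\Omega'$. Then $\Gamma$ acts on the building
\[
\Bc(E)=E(\Omega')\times^{G(\Omega')}\Bc(G,\Omega'),
\]
and it stabilizes some facet $\sigma$ by the fixed point theorem. The chambers whose closure contains $\sigma$ correspond to the Borel subgroups of a reductive group $H_\sigma$ over the residue field of $\Omega'$. Since $G$ is simply connected, the stabilizers of facets in $G(\Omega')$ are parahoric subgroups. So if $\Gamma$ stabilizes a chamber of $\Bc(E)$ and an Iwahori subgroup $I\subset G(\Omega')$, then $E$ is given by a cocycle with values in $I$.

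\begin{lemma}\label{lem:qs}
Suppose that $\Omega'/\Omega$ is unramified and that $G$ extends to a semisimple group over the valuation ring of $\Omega$, with residue field $\ell$. There is a connected reductive $\ell$-group $H$ with the following property. If $G$ and $H$ are quasi-split over a finite separable extension of $\ell$, then $E$ is trivial over the corresponding unramified extension of $\Omega$.
\end{lemma}

\begin{proof}
The group $H_\sigma$ descends to an $\ell$-group $H$, and this construction commutes with unramified extensions. We may thus assume that $G$ and $H$ are quasi-split over $\ell$. A Borel subgroup of $H$ gives a stable chamber of $\Bc(E)$, and a Borel subgroup of $G_\ell$ gives an Iwahori group scheme. Hence $E$ comes from a torsor under this smooth group scheme. Its special fiber is an extension of a quasi-trivial torus by a split unipotent group, so the torsor is trivial.
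\end{proof}

In the next proof we classify torsors split by a tame covering by their local types, and reduce local types to a torus. For bundles on curves this is carried out in \cite[\S 3.1 and \S 5.1]{DH}. We repeat the argument in our setting.

\begin{lemma}\label{lem:tame}
Let $\Omega$ be a henselian discretely valued field of characteristic zero and cohomological dimension at most two. Assume that its residue field $\ell$ is separably closed of characteristic $p>0$. If $G$ is split, then $\Ho^1(\Omega,G)=1$.
\end{lemma}

\begin{proof}
Outside type $E_8$, Serre's Conjecture II is known for split groups; see \cite{Gi19}. Let $G$ be of type $E_8$ and let $E$ be a $G$-torsor. We first show that $E$ is trivial over the maximal tamely ramified extension, whose absolute Galois group is pro-$p$. For $p>5$ this holds because every $E_8$-torsor is split by an extension of degree dividing $2^63^25$ \cite{To}. For $p\le5$ we apply repeatedly Gille's theorem: over a field of characteristic zero and cohomological dimension at most two, a torsor under split $E_8$ which is split by a cyclic extension of degree $2$, $3$ or $5$ is trivial \cite{Gi01,Gi19}.

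So $E$ is split by a totally ramified cyclic extension $\Omega'/\Omega$, whose group $\Gamma$ has order prime to $p$. Let $R\subset R'$ be the valuation rings, and let $T\subset B\subset G$ be a split Borel pair over $R$. The group $\Gamma$ acts $\ell$-linearly on the variety of Borel subgroups of $H_\sigma$. The fixed scheme is smooth, and it is nonempty by \cite[Theorem 7.2]{St}. Hence it has an $\ell$-point. Thus $E$ is given by a cocycle $z\colon\Gamma\to G(R')$ whose reduction, the local type, is a homomorphism $\Gamma\to B(\ell)$.

After conjugation the local type has values in $T(\ell)$, and it lifts to a homomorphism $\theta\colon\Gamma\to T(R)$. Let $\Gamma$ act on $\Res_{R'/R}G$ by $g\mapsto z_\gamma\gamma(g)\theta_\gamma^{-1}$. The fixed scheme is smooth over $R$. It has an $\ell$-point, because $z$ and $\theta$ have the same reduction and the successive congruence quotients of $G(R')$ are $\ell$-vector spaces, which have trivial $\Ho^1(\Gamma,-)$. So it has an $R$-point, which means that $z$ is cohomologous to $\theta$. Finally, $\Ho^1(\Gamma,T(\Omega'))=1$.
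\end{proof}

\section{Bundles on curves with good reduction}\label{sec:local}

Throughout this section $k$ is a $p$-adic field with ring of integers $\Oc$, uniformizer $\pi$ and residue field $\FF$. The curve $C$ is the generic fiber of a smooth projective $\Oc$-curve $\Cc$ with special fiber $\bar C$. The $k$-group $G$ splits over an unramified extension.

\subsection{Extension to an Iwahori torsor}
Fix an Iwahori group scheme $\Ic$ of $G$ over $\Oc$ and a maximal torus $\Tc\subset\Ic$. Let $k'/k$ be a finite unramified extension splitting $\Tc$, with ring of integers $\Oc'$ and residue field $\FF'$. Since $\FF$ is finite, $\Ic_{\Oc'}$ is attached to a chamber $\mathfrak c$ of $\Bc(G,k')$ which is stable under $\Gamma=\Gal(k'/k)$.

\begin{prop}\label{prop:extend}
Every $G$-bundle $\Ec$ on $C$ extends to an $\Ic$-torsor on $\Cc$.
\end{prop}

\begin{proof}
Let $\Omega$ be the henselization of $k(C)$ at the generic point of $\bar C$, and let $E=\Ec_\Omega$. The strict henselization is algebraic over $k^{\mathrm{ur}}(C)$, so it has cohomological dimension at most two. By Lemma \ref{lem:tame} it splits $E$. The residue field of $\Omega k^{\mathrm{ur}}$ is $C_1$, so $E$ is trivial over $\Omega k^{\mathrm{ur}}$ by Lemma \ref{lem:qs} and (S). Enlarging $k'$, we assume that $E$ is trivial over $\Omega'=\Omega k'$.

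Let $R'$ be the valuation ring of $\Omega'$. For a face $\mathfrak f$ of $\mathfrak c$, let $\Pc_{\mathfrak f}$ be its parahoric group scheme over $\Oc'$. The facets of $\Bc(E)$ of type $\mathfrak f$ are the elements of $E(\Omega')/\Pc_{\mathfrak f}(R')$. Each of them extends $\Ec_{k'}$ to a $\Pc_{\mathfrak f}$-torsor on the complement of finitely many closed points of $\Cc_{\Oc'}$. Call the facet \textit{extendable} if this torsor extends to all of $\Cc_{\Oc'}$. Such an extension is unique, because $\Pc_{\mathfrak f}$ is affine and $\Cc_{\Oc'}$ is normal.

We claim that all facets are extendable. Hyperspecial vertices are, since reductive torsors extend across closed points of regular surfaces \cite[Th\'eor\`eme 6.13]{CTS79}. Next, $\Ic_{\Oc'}$ is the dilatation of $\Pc_{\mathfrak f}$ along a Borel subgroup $B$ of its special fiber. On a flat $\Oc'$-scheme, an $\Ic$-torsor is therefore the same as a $\Pc_{\mathfrak f}$-torsor with a reduction to $B$ on the special fiber \cite[\S 4]{MRR}. By properness, such a reduction extends from a dense open subset of $\bar C_{\FF'}$ to the whole curve. Hence a chamber is extendable if and only if any given face of it is. The claim follows because the building is connected.

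Now take a $\Gamma$-stable facet. Its type $\mathfrak f$ is stable, so $\Pc_{\mathfrak f}$ and $B$ descend, and by uniqueness the extension descends to a $\Pc_{\mathfrak f}$-torsor on $\Cc$. Its reductions to $B$ on $\bar C$ are the Borel subgroups of a reductive group scheme over $\bar C$. The generic fiber of this group scheme is quasi-split at every place, by Lang's theorem and Hensel's lemma. So it is quasi-split by (H), and a reduction exists. This gives the required $\Ic$-torsor.
\end{proof}

\subsection{Generic triviality}
For a closed point $x\in\bar C$, the completed local ring of $\Cc$ has the form $\Oc_x[\![s]\!]$, with $\Oc_x/\Oc$ unramified. Every $\Ic$-torsor is trivial over this ring, by Lang's theorem. A distinguished polynomial $h\in\Oc_x[s]$ defines a relative divisor on $\Cc$, so an element of $\Ic(\Oc_x[\![s]\!][1/h])$ defines a modification along that divisor. Such a modification does not change the torsor over $k(C)$.

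We call $x$ \textit{split} if $\FF(x)\supset\FF'$. In this case $\Ic_{\Oc_x}$ has an open cell, the product of its root groups and of the split torus $\Tc_{\Oc_x}$, and this cell contains the whole special fiber.

\begin{lemma}\label{lem:lift}
Every $\Ic$-torsor $\bar\Fc$ on $\bar C$ lifts to an $\Ic$-torsor on $\Cc$ which is trivial over $k(C)$.
\end{lemma}

\begin{proof}
Write $\Ic_\FF=T\ltimes N$, with $T=\Tc_\FF$ and $N$ unipotent, and let $\bar\Lc=\bar\Fc/N$. This $T$-torsor is trivial at every place of $\FF(\bar C)$. Tori split by a cyclic extension satisfy the Hasse principle, so $\bar\Lc$ is generically trivial. It is thus obtained from the trivial torsor by modifications $\lambda_x(s)$ at finitely many points $x$, where $\lambda_x$ is a cocharacter of $T$ over $\FF(x)$. These cocharacters lift to $\Oc_x$. We obtain a generically trivial lift of $\bar\Lc$, which induces an $\Ic$-torsor $\Fc_1$ on $\Cc$.

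Let $x$ be a split point. The group $N$ has a $T$-stable filtration whose quotients are representations of $T$, and $\bar C\setminus\{x\}$ is affine. So $\bar\Fc$ is induced from $\bar\Lc$ on this open subset. Hence it is a modification of $\Fc_1|_{\bar C}$ by an element of $\Ic(\FF(x)(\!(s)\!))$. Using the open cell, we lift this element to $\Ic(\Oc_x[\![s]\!][1/s])$ and modify $\Fc_1$ by it.
\end{proof}

\begin{lemma}\label{lem:rigid}
Two $\Ic$-torsors $\Fc$ and $\Fc'$ on $\Cc$ which are isomorphic on $\bar C$ are isomorphic over $k(C)$.
\end{lemma}

\begin{proof}
Let $V$ be the adjoint bundle of $\Fc|_{\bar C}$. Choose distinct split points $x_1,\dots,x_m$ with $\Ho^1(\bar C,V(\sum x_i))=0$, and trivialize $\Fc$ over their completed local rings. Let $u_\alpha$ parametrize the root groups of $\Ic_{\Oc'}$, and let $(\lambda_j)$ be a basis of cocharacters of $\Tc_{\Oc'}$. For a family $a=(a_{i\alpha},a_{ij})$ with entries in $\pi\Oc_{x_i}$, let $\Fc(a)$ be the modification of $\Fc$ by the elements
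\[
g_i(a)=\prod_\alpha u_\alpha(a_{i\alpha}/s)\prod_j\lambda_j(1+a_{ij}/s).
\]
Here $h=s\prod_j(s+a_{ij})$. It suffices to find $a$ with $\Fc(a)\cong\Fc'$.

Suppose that we have an isomorphism modulo $\pi^n$, where $n\ge1$. The obstruction to lifting it modulo $\pi^{n+1}$ lies in $\Ho^1(\bar C,V)$. Modulo powers of $\pi$, inverting $h$ is the same as inverting $s$. Replacing $a$ by $a+\pi^nb$ therefore changes the obstruction, up to sign, by the class of the polar parts $b_i/s$ at the points $x_i$. By the choice of these points, every class arises in this way. Starting from $a=0$ and passing to the limit, we obtain a family $a$ and compatible isomorphisms modulo all powers of $\pi$. They algebraize by Grothendieck's existence theorem.
\end{proof}

Combining Proposition \ref{prop:extend} with the two lemmas, we obtain the following result.

\begin{theorem}\label{thm:local}
Let $k$ be a $p$-adic field, $C$ a curve over $k$ with good reduction, and $G$ a simple, simply connected $k$-group which splits over an unramified extension. Then every $G$-bundle on $C$ is generically trivial. \qed
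\end{theorem}

\section{Approximation at good places}\label{sec:good}

We return to the number field $K$. At complex places all bundles are generically trivial by (S), so it remains to treat the real ones.

\subsection{Real places}
Let $v$ be real. The \textit{real type} of a $G$-bundle on $C_{K_v}$ is the locally constant function $C(K_v)\to\Ho^1(K_v,G)$ given by its fibers. By a theorem of Scheiderer \cite{Sch}, a torsor under a connected linear group over $\RR(C)$ is determined by its classes over the real closures. Every ordering of $\RR(C)$ is centered at a real point. Hence two bundles with the same real type are generically isomorphic.

We realize all real types by pulling back a single torsor from the line.

\begin{lemma}\label{lem:line}
Let $S_0$ be a finite set of finite places at which $G$ is split. There are a maximal torus $T\subset G$ which is split at the places of $S_0$, an open subset $V\subset\Af^1_K$ containing $0$, and a $G$-torsor $\Uc$ on $V$ induced from $T$, such that for every real $v$ each class in $\Ho^1(K_v,G)$ is the fiber of $\Uc$ at a point of $V(K_v)$.
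\end{lemma}

\begin{proof}
The variety of maximal tori is rational. So we can choose $T$ split at $S_0$ and fundamental at all real places. Then $\Ho^1(K_v,T)\to\Ho^1(K_v,G)$ is surjective for real $v$ \cite{Bo}. Choose exact sequences of tori
\[
1\to T\to P\to Q\to1,\qquad 1\to Q'\to P'\to Q\to 1,
\]
with $P,P'$ quasi-trivial and $Q'$ flasque \cite{CTS77}. For real $v$ we have $\Ho^1(K_v,P)=\Ho^1(K_v,Q')=0$. Hence every class in $\Ho^1(K_v,T)$ is a fiber of the $T$-torsor $P\times_QP'\to P'$.

The variety $P'$ is open in an affine space. So finitely many of its $K$-points account for all these classes at all real places. Pull back along a polynomial curve which passes through these points, one of them at the parameter $0$.
\end{proof}

\begin{prop}\label{prop:real}
Let $S_0$ be as above, and for each real $v$ let $\tau_v\colon C(K_v)\to\Ho^1(K_v,G)$ be locally constant. There is a $G$-bundle on $C$ which has real types $\tau_v$ and is trivial over $F_v$ for all $v\in S_0$.
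\end{prop}

\begin{proof}
Let $\Uc$ be given by Lemma \ref{lem:line}, and put $B=\PP^1\setminus V$. For $b\in B$, the torsor $\Uc$ over $K(b)(\!(s)\!)$ is split by an unramified extension, by (S). Lemma \ref{lem:qs} attaches to it a group $H_b$ over $K(b)$. Choose a finite set $S_1$ of finite places of $K$ such that all the groups $G\times H_b$ are quasi-split at the finite places not above $S_1$. Choose also a finite Galois extension $L/K$ which contains the fields $K(b)$ and splits these groups and their conjugates.

We look for a finite morphism $\varphi\colon C\to\PP^1$, \'etale over $B$, such that:
\begin{itemize}
\item[(a)] for real $v$ we have $\varphi(C(K_v))\subset V(K_v)$, and the fiber of $\Uc$ at $\varphi(x)$ is $\tau_v(x)$ for all $x\in C(K_v)$;
\item[(b)] for $v\in S_1$, the residue field of every point of $\varphi^{-1}(B)_{K_v}$ contains $L$.
\end{itemize}
Suppose that we have such a $\varphi$, and let $x$ lie above $b\in B$. The field $K(x)$ is totally imaginary by (a). By (b) and (H), the group $G\times H_b$ is quasi-split over it. Hence $\varphi^*\Uc$ is trivial over the completion of $F$ at $x$, and so it extends to $C$. It has the required real types. It is trivial over $F_v$ for $v\in S_0$, because $T$ is split there.

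To find $\varphi$, fix a very ample line bundle $\Lc$ and write $\varphi=a/c$, where $a,c\in\Ho^0(C,\Lc^m)$ have no common zero. The condition at each place is open in $(a,c)$; for (b) this is Krasner's lemma. By weak approximation, it suffices to satisfy each condition over $K_v$ for all sufficiently divisible $m$.

For $v\in S_1$, let $L_w$ be a completion of $L$ above $v$, of degree $d$. Let $c$ be the norm of a general section of $\Lc^{m/d}$ over $L_w$. Its zeros are simple, and their residue fields contain $L$. Take $a=\epsilon a_0$, with $a_0$ general and $\epsilon\ne0$ small. Since $0\notin B$, each fiber of $\varphi$ over $B$ is a small deformation of the divisor of $c$. So $\varphi$ is \'etale over $B$ and (b) holds.

For real $v$, choose $q\in\Ho^0(C_{K_v},\Lc^2)$ without real zeros. By the Stone--Weierstrass theorem, the functions $a/q^j$ with $a\in\Ho^0(C_{K_v},\Lc^{2j})$ are dense in the continuous functions on $C(K_v)$. Approximating a suitable locally constant function with values in $V(K_v)$ gives (a) for all large even $m$. A small perturbation of the pair $(a,c)$ removes common zeros and makes $\varphi$ \'etale over $B$.
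\end{proof}

\subsection{The moduli space}
Assume that $C$ has genus at least two. A stable bundle is \textit{regularly stable} if its automorphism group is the center $Z$ of $G$. These bundles form a nonempty open substack $\Bun_G^\circ$, which is a $Z$-gerbe over the smooth geometrically integral variety $M_G^\circ$; see \cite{Fa}. A point $m\in M_G^\circ(k)$, for a field $k\supset K$, comes from a bundle over $k$ if and only if the class $\mathrm{ob}_G(m)\in\Ho^2(k,Z)$ of this gerbe at $m$ vanishes.

Let $G'$ be the twist of $G$ by a class $\zeta\in\Ho^1(K,G_\ad)$. Over $\bar K$ the two groups are identified, and their Galois actions differ by inner automorphisms. These act trivially on isomorphism classes of bundles, so $M^\circ_{G'}=M_G^\circ$. Lifting a cocycle for $\zeta$ to $G(\bar K)$ shows that, with a suitable sign convention,
\begin{equation}\label{eq:ob}
\mathrm{ob}_{G'}(m)=\mathrm{ob}_G(m)-\delta(\zeta),
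\end{equation}
where $\delta\colon\Ho^1(K,G_\ad)\to\Ho^2(K,Z)$ is the boundary map.

\begin{theorem}\label{thm:good}
Let $G$ be a simple, simply connected group over $K$ and let $S$ be a finite set of good places. Then $\Bun_G$ satisfies weak approximation at $S$. If $C$ has genus at least two, so does $M_G^\circ$.
\end{theorem}

\begin{proof}
Let $\Ec_v\in\Bun_G(K_v)$ be given for $v\in S$. Proposition \ref{prop:real} provides a global bundle $\Ec$ with the same real types. At the finite places of $S$, both $\Ec$ and $\Ec_v$ are generically trivial by Theorem \ref{thm:local}. The first assertion now follows from Proposition \ref{prop:hecke}.

Next let $m_v\in M_G^\circ(K_v)$ be given for $v\in S$. The maps
\[
\Ho^1(K,G_\ad)\longrightarrow\prod_{v\in S}\Ho^1(K_v,G_\ad)\longrightarrow\prod_{v\in S}\Ho^2(K_v,Z)
\]
are surjective, by \cite[Theorem 1.7]{BH} and \cite[Theorem 6.20]{PR}. By \eqref{eq:ob}, there is thus an inner form $G'$ such that every $m_v$ comes from a $G'$-bundle. The places of $S$ are good for $G'$, because $G'\cong G$ over $K_v^{\mathrm{ur}}$ for finite $v$. Apply the first assertion to $G'$, and use the continuous maps $\Bun_{G'}^\circ(K_v)\to M_G^\circ(K_v)$.
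\end{proof}

\begin{cor}
The variety $M_G^\circ$ satisfies weak weak approximation, and $M_G^\circ(K)$ is not thin. If $G$ is split and $C$ has good reduction everywhere, then every smooth projective model of $M_G$ satisfies weak approximation at all places.
\end{cor}

\begin{proof}
Almost all places are good. Weak weak approximation implies the Hilbert property, by a theorem of Ekedahl and Colliot-Th\'el\`ene \cite[Theorem 3.5.7]{Se}. Finally, weak approximation is a birational invariant of smooth varieties.
\end{proof}

\section{Places of bad reduction}\label{sec:bad}

In this section $G$ is split. For a finite place $v$ we use two results of Kato \cite[Proposition 5.2 and Corollary 2.9]{Ka}.
\begin{itemize}
\item[(K1)] A class in $\Ho^3(F_v,\ZZ/2)$ is zero if it vanishes over the completions at all points of codimension one of a regular proper model of $C_{K_v}$.
\item[(K2)] The classes in $\Ho^3(F_v,\QQ/\ZZ(2))$ which are unramified on $C_{K_v}$ form a group isomorphic to $(\QQ/\ZZ)^{r_v}$.
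\end{itemize}

\subsection{Octonion bundles}
A $G_2$-bundle is a bundle of octonion algebras. Over a field, the octonion algebra with parameters $(a,b,c)$ is determined by the symbol $(a)\cup(b)\cup(c)$. For totally imaginary $K$, Proposition \ref{prop:G2} below can also be deduced from \cite{Ka} and Suresh's theorem that every class in $\Ho^3(F,\ZZ/2)$ is a symbol \cite{Su}. We give a direct argument for all $K$. Its use of an auxiliary split place is borrowed from the fibration method; see \cite{Ha}.

\begin{defi}
Let $a,b,c$ be sections of even powers of a line bundle on $C$, over some extension of $K$. The triple $(a,b,c)$ is \textit{admissible} if $abc$ has only simple zeros and, at each zero of one of the three sections, the values of the other two define a split quaternion algebra.
\end{defi}

The octonion algebra of an admissible triple is split over the completions at the zeros of $abc$. It therefore extends to a $G_2$-bundle.

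\begin{lemma}\label{lem:open}
Over $K_v$, admissibility is an open condition on triples of fixed degrees. The octonion algebra over $F_v$ is locally constant on the set of admissible triples.
\end{lemma}

\begin{proof}
Simple zeros vary continuously, and their residue fields and the Hilbert symbols at them are locally constant. This proves openness.

Let $v$ be finite, and fix a regular proper model. The symbol of an admissible triple is unramified on $C_{K_v}$. It thus vanishes over the completions at closed points, whose residue fields have cohomological dimension two. For two nearby triples, the ratios $a'/a$, $b'/b$, $c'/c$ are squares in the completions along the components of the special fiber. So the two symbols agree by (K1).

For real $v$, the real type is determined by the signs of $a,b,c$ at one general point of each component of $C(K_v)$.
\end{proof}

\begin{lemma}\label{lem:frame}
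Let $\Vc$ be the bundle of pure octonions of a $G_2$-bundle on $C_{K_v}$. Let $\Lc$ be very ample with $\Vc\otimes\Lc$ globally generated, and let $m\ge3$. Then the generic fiber is given by an admissible triple of sections of $\Lc^2$, $\Lc^4$ and $\Lc^{2m}$.
\end{lemma}

\begin{proof}
Write the norm as $\langle u,u\rangle$, and let $\times$ be the cross product. For pure octonions $u_1,u_2,u_3$, put
\[
a=-\langle u_1,u_1\rangle,\quad b=-\det(\langle u_i,u_j\rangle)_{i,j\le2},\quad
c=\langle u_1\times u_2,u_3\rangle^2-\det(\langle u_i,u_j\rangle)_{i,j\le3}.
\]
If $abc\ne0$, then $u_1$ and $u_1\times u_2$ generate the quaternion algebra $(a,b)$. The projection $u$ of $u_3$ to its orthogonal complement satisfies $c=b\langle u,u\rangle$. Since $(b)\cup(-b)=0$, the octonion algebra has parameters $(a,b,c)$.

The polynomials $a,b,c$ are distinct and irreducible. For $c$, note that it is symmetric in the three vectors, is generically a quadratic form of rank four in each, and vanishes when two of them coincide. Now take general sections $u_1,u_2$ of $\Vc\otimes\Lc$ and $u_3$ of $\Vc\otimes\Lc^{m-2}$. By Bertini's theorem $abc$ has simple zeros. The quaternion algebras at these zeros are the residues of the symbol, and they vanish because the algebra extends to $C_{K_v}$.
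\end{proof}

\begin{prop}\label{prop:G2}
Let $S$ be a finite set of places and let $\Ec_v\in\Bun_{G_2}(K_v)$ for $v\in S$. There is a $G_2$-bundle on $C$ which is isomorphic to $\Ec_v$ over $F_v$ for all $v\in S$.
\end{prop}

\begin{proof}
We may assume that $S$ contains the archimedean places. Choose $\Lc$ over $K$ as in Lemma \ref{lem:frame}, for all $v\in S$ at once. Choose $m\geq 3$ with $\Ho^1(C,\Lc^{j-6})=0$ for all $j\ge m-2$. Represent each $\Ec_v$ by an admissible triple $(a_v,b_v,c_v)$. By Lemma \ref{lem:open}, we may assume that $a_v=a$ and $b_v=b$ are defined over $K$ and independent of $v$. Let $\Sigma$ be the divisor of $ab$. For $j\ge m-2$, the sections of $\Lc^j$ surject onto its sections over $\Sigma$.

For sections $y_0,y_1,y_2$ of $\Lc^m,\Lc^{m-1},\Lc^{m-2}$, put
\[
q(y)=y_0^2-ay_1^2-by_2^2 .
\]
By admissibility, for each $v\in S$ there is a triple $y_v$ over $K_v$ with $q(y_v)=c_v$ on $\Sigma$. Let $y$ be a general triple over $K$ close to all the $y_v$, and put $c_0=q(y)$. By Bertini's theorem $abc_0$ has simple zeros. The formula for $q$ shows that $(a,b,c_0)$ is admissible over $K$. Consider the affine space
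\[
\mathbf A=\{c\in\Ho^0(C,\Lc^{2m}) : c|_\Sigma=c_0|_\Sigma\}.
\]
Since $y$ is close to $y_v$, we may move $c_v$ slightly and assume that $c_v\in\mathbf A(K_v)$.

Choose a finite set $S'\supset S$, containing the places above $2$, such that the following hold over the ring of $S'$-integers. The curve $C$ has a smooth projective model $\Cc$, to which $\Lc,a,b,c_0$ extend. The divisor of $ab$ is finite \'etale, and $c_0$ is invertible along it. Next choose a finite place $v_0\notin S'$ which splits completely in the fields $K(x)(\sqrt{b(x)})$ for the zeros $x$ of $a$, and in the fields $K(x)(\sqrt{a(x)})$ for the zeros $x$ of $b$. Then the Brauer class $(a,b)$ is unramified on $\Cc_{\Oc_{v_0}}$. It therefore vanishes at every closed point of $C_{K_{v_0}}$.

By strong approximation there is a point $c\in\mathbf A(K)$ which is close to $c_v$ for $v\in S$, close to $c_0$ for $v\in S'\setminus S$, and integral outside $S'\cup\{v_0\}$. We claim that $(a,b,c)$ is admissible over $K$. The conditions along $\Sigma$ hold because $c=c_0$ there. Let $x$ be a zero of $c$ and let $w$ be a place of $K(x)$. We check that $(a(x),b(x))$ splits at $w$. Above $S'$ this follows from Lemma \ref{lem:open}, and above $v_0$ from the choice of $v_0$. At any other place $c$ is integral and is invertible along the divisor of $ab$. So the reduction of $x$ avoids that divisor, and $a(x),b(x)$ are units at the odd place $w$.

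The Albert--Brauer--Hasse--Noether theorem now proves the claim. By Lemma \ref{lem:open}, the triple $(a,b,c)$ defines the required bundle.
\end{proof}

\subsection{Spin groups and exceptional groups}
Let $G=\Spin_n$ with $n\ge7$, attached to a split form $q_0$. Let $Z_0$ be the center of $\Spin_{\min(n,8)}$, which is $\mu_2$ or $\mu_2^2$. We use the homomorphism
\[
H=G_2\times Z_0\times\Spin_{n-8}\longrightarrow G,
\]
in which the last factor is omitted when $n\le14$. A $G$-torsor over a field defines a form $q$ of dimension $n$ with $q-q_0\in I^3$. The torsors with a given $q$ form one orbit under $\Ho^1(-,\mu_2)$, where $\mu_2\subset Z_0$, and the stabilizer is the group of spinor norms of $q$.

\begin{lemma}\label{lem:spin}
\begin{enumerate}
\item The map $\Ho^1(\RR,H)\to\Ho^1(\RR,G)$ is surjective.
\item Let $v$ be finite. Every $G$-bundle on $C_{K_v}$ is generically induced from a $G_2$-bundle. The image in $\Ho^1(F_v,G)$ of a class in $\Ho^1(F_v,G_2\times Z_0)$ depends only on its first component.
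\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to realize all forms $q$. Their signatures differ from that of $q_0$ by multiples of $8$. For $n=7$ the two possible forms come from $G_2$. For $n\ge8$, the form $q$ is the sum of an eight-dimensional form of signature $0$ or $\pm8$ and a form coming from $\Spin_{n-8}$. The first summand comes from $G_2\times Z_0$, and the second is split if $n\le14$.

For (2), recall that all forms of dimension greater than $8$ over $F_v$ are isotropic \cite{PS,Le}. Hence $3$-fold Pfister forms are universal, and $q-q_0$ is Witt equivalent to one of them. This form is unramified on $C_{K_v}$, so it is hyperbolic over the completions at closed points. It is thus the generic norm form of a $G_2$-bundle. Moreover, $q$ is isotropic or a Pfister neighbor, so its spinor norm is surjective and $q$ determines the $G$-torsor. Finally, twisting by $Z_0$ at most multiplies the Pfister form by a scalar, which does not change it.
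\end{proof}

\begin{theorem}\label{thm:bad}
Let $G$ be split, simple and simply connected, and let $S$ be a finite set of places. Then $\Bun_G$ satisfies weak approximation at $S$ in each of the following cases:
\begin{enumerate}
\item $G$ is of type $A$, $B$, $C$, $D$ or $G_2$;
\item $G$ is of type $F_4$, $E_6$ or $E_7$, and $r_v=0$ for all finite $v\in S$;
\item $G$ is of type $E_8$, we have $r_v=0$ for all finite $v\in S$, and $C$ has good reduction at the places of $S$ dividing $30$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $S$ contains the archimedean places. By Proposition \ref{prop:hecke}, it suffices to find a global bundle with prescribed generic fibers at $S$. For $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$ the trivial bundle will do. For $G_2$ this is Proposition \ref{prop:G2}.

Let $G=\Spin_n$ with $n\ge7$. By Lemma \ref{lem:spin}, we can lift the real types to $H$ and the data at the finite places of $S$ to $G_2$. Propositions \ref{prop:real} and \ref{prop:G2} give a global $G_2$-bundle with the required real types and generic fibers. If $n\ge15$, Proposition \ref{prop:real} also gives a $\Spin_{n-8}$-bundle with the required real types which is generically trivial at the finite places of $S$. The $Z_0$-components are realized by one or two functions in $F^\times$ which have prescribed signs on the real components and no real zeros or poles. Such functions exist by the approximation argument in the proof of Proposition \ref{prop:real}.

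These data induce a $G$-torsor away from the zeros and poles of the functions, and by Lemma \ref{lem:spin} it has the prescribed generic fibers. At a zero or pole $x$, the field $K(x)$ is totally imaginary. So the $G_2$-bundle and the $\Spin_{n-8}$-bundle are trivial on the formal disk at $x$ \cite[Theorem 6.6]{PR}. Over the completion at $x$ our torsor is then induced from $Z_0$. Since $Z_0$ lies in a split torus, the torsor is trivial there, and it extends to $C$.

In cases (2) and (3), we claim that every $G$-bundle on $C_{K_v}$ is generically trivial for finite $v\in S$. Its Rost invariant is unramified on $C_{K_v}$, so it vanishes by (K2). The Rost invariant has trivial kernel for split $F_4$, $E_6$ and $E_7$ over any field \cite{Ga}, and for split $E_8$ over $F_v$ when $v\nmid30$ \cite[\S 5]{CTPS}. The remaining places in case (3) are covered by Theorem \ref{thm:local}. This proves the claim, and Proposition \ref{prop:real} supplies the global bundle.
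\end{proof}

The groups $G_2$, $F_4$ and $E_8$ have trivial center, so for them $M_G^\circ$ is open in $\Bun_G$. Moreover $r_v=0$ whenever the Jacobian has potentially good reduction at $v$. We thus obtain the following.

\begin{cor}
Let $C$ have genus at least two. Every smooth projective model of $M_{G_2}$ satisfies weak approximation at all places. The same holds for $M_{F_4}$ if the Jacobian of $C$ has potentially good reduction everywhere, and for $M_{E_8}$ if in addition $C$ has good reduction above $2$, $3$ and $5$. \qed
\end{cor}

\begin{rmk}\label{rmk:open}
Two questions are left open. The first is weak approximation for $F_4$, $E_6$, $E_7$ and $E_8$ at the places excluded in Theorem \ref{thm:bad}, where the local Rost invariants need not come from $G_2$. The second is the passage from the stack to $M_G^\circ$ at bad places when $Z\ne1$. By the proof of Theorem \ref{thm:good}, this would follow from weak approximation for $\Bun_{G'}$ for all inner forms $G'$ of $G$.
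\end{rmk}

\end{document}
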